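\documentclass[reprint,secnumarabic,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{physics}
\newcommand{\Yb}{$^{171}$Yb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{An entangling gate for $^{171}$Yb nuclear spin qubits that is faster
than any spin-selective Rydberg gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangling gates on \Yb\ nuclear spins excite one spin state to a Rydberg
level and try to leave the other alone. In this work, we show theoretically
that exciting both is faster. Two resonant pulses with Rabi frequency
$\Omega$, acting under a static Ising interaction between the Rydberg levels,
give an exact controlled-Z gate in a time $4.82/\Omega$. This is 37\% shorter
than the time-optimal blockade gate and 20\% shorter than the fastest gate
known to us, which needs a time-dependent interaction. We prove that a gate
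that leaves one qubit state uncoupled takes at least $5.38/\Omega$, whatever
the interaction, and that our gate is within 6\% of the limit for
spin-independent driving. We also prove that every two-atom controlled-Z gate
takes at least $3.80/\Omega$ and has a time-integrated Rydberg population of at
least $\sqrt2/\Omega$. The gain is in speed at a given Rabi frequency: the
decay error of our gate is about 5\% above that of the time-optimal blockade
gate.
\end{abstract}

\maketitle

\section{Introduction}
The nuclear spin of \Yb\ combines long coherence with access to Rydberg
interactions. Ma \emph{et al.}~\cite{ma2022} demonstrated a universal gate set
for this qubit. Their controlled-Z (CZ) gate used the Rydberg
blockade~\cite{jaksch2000} and the protocol of Ref.~\cite{levine2019}, which
lasts $8.59/\Omega$, where $\Omega$ is the Rydberg Rabi frequency. A Zeeman
shift of about $10\,\Omega$ kept the state $\ket0$ out of resonance, and the
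Bell state fidelity was $0.83(2)$. Later experiments have raised the gate
fidelity above $0.99$~\cite{peper2025,muniz2025,liu2026}.

Since $\Omega$ is limited, gate protocols are compared by their duration $T$
and their time-integrated Rydberg population, or exposure, $T_R$, in units of
$1/\Omega$. The time-optimal blockade gate has $\Omega T=7.61$ and $\Omega
T_R=2.96$~\cite{jandura2022}. Zhao \emph{et al.}\ recently certified that
$\Omega T_R\ge2.9312$ for a single global drive under perfect blockade, and
raised the question of individual addressing and multi-tone
driving~\cite{zhao2026}. Giudici \emph{et al.}\ found numerically that a finite
van der Waals shift allows $\Omega T\simeq7$, and that an interaction modulated
by microwaves allows $\Omega T\simeq6.03$~\cite{giudici2024}. The last value is
the shortest we know of. All of these gates leave $\ket0$ uncoupled.

For a nuclear spin qubit, this restriction is not natural. A linearly polarized
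beam couples both spin states with equal strength, and recent gates are
designed to tolerate the second coupling~\cite{liu2026}. Exciting both states
has also been proposed for nuclear spin gates in weak magnetic
fields~\cite{shi2023} and for exchange gates~\cite{ildefonso2025}. It lowers
the error limit set by a finite interaction
strength~\cite{doultsinos2025,norrell2026}. To our knowledge, it has not been
shown to give a shorter CZ gate than those above at the same $\Omega$.

In this work, we construct an exact CZ gate with $\Omega T<4.82$ by driving
both spin states on resonance. It needs no phase modulation and no
time-dependent interaction, and together with single-qubit rotations it forms a
universal set. We then prove that no gate with an uncoupled qubit state can be
this fast, even with unlimited control over the Rydberg manifold. The same
argument bounds the duration and exposure of all two-atom gates
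(Table~\ref{tab:compare}). Our results are theoretical, and all new numbers are
evaluations of explicit formulas given below.

\begin{table}[b]
\caption{\label{tab:compare}CZ gates and lower bounds at Rabi frequency
$\Omega$. The entry $\simeq2.2$ corresponds to the 26\% reduction reported in
Ref.~\cite{giudici2024} for a large, finite dipolar coupling.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\Omega T$ & $\Omega T_R$\\ \hline
Two-pulse blockade gate \cite{levine2019,ma2022} & 8.59 & \\
Time-optimal blockade gate \cite{jandura2022} & 7.61 & 2.96\\
Finite static shift \cite{giudici2024} & $\simeq7$ & \\
Modulated interaction \cite{giudici2024} & 6.03 & $\simeq2.2$\\
This work & 4.82 & 3.12\\ \hline
Bound, spin-selective gates & 5.38 & $2$\\
Bound, spin-independent gates & 4.55 & \\
Bound, all gates & 3.80 & $\sqrt2$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Model}\label{sec:model}
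Each atom $j=A,B$ has finitely many low-lying states, including the qubit
states $\ket0$ and $\ket1$, and finitely many Rydberg states. Let $n_j$ project
onto the latter. We neglect atomic motion, make the rotating-wave approximation
and set $\hbar=1$. The Hamiltonian is
\begin{equation}\label{eq:H}
H(t)=\sum_{j}\left[L_j(t)+D_j(t)+D_j^\dagger(t)\right]+K(t).
\end{equation}
The laser coupling $D_j=n_jD_j(1-n_j)$ acts on atom $j$ and obeys
$\|D_j\|\le\Omega/2$. This is the only limit on the strength of the controls.
The term $L_j$ acts on atom $j$ and commutes with $n_j$. It includes detunings,
light shifts, qubit rotations and microwave fields. The interaction $K$ is any
Hermitian operator supported on the states with $n_An_B=1$. Every gate in
Table~\ref{tab:compare} is of this form or is a limit of it.

A CZ gate maps each input $\ket{ab}$ to $e^{i\phi_{ab}}\ket{ab}$, with
\begin{equation}\label{eq:cz}
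\phi_{00}-\phi_{01}-\phi_{10}+\phi_{11}=\pi \pmod{2\pi}.
\end{equation}
If $N_{ab}(t)=\ev{n_A+n_B}$ for this input, the exposure is
\begin{equation}
T_R=\frac14\sum_{a,b}\int_0^T N_{ab}(t)\,dt .
\end{equation}
For a Rydberg decay rate $\Gamma$, the average decay probability is $\Gamma
T_R$ to first order.

We distinguish two classes. A gate is \emph{spin-selective} if neither $L_j$
nor $D_j$ couples $\ket0$ to another state. A gate is \emph{spin-independent}
if each atom factors into a spin, which holds the qubit, and an orbital degree
of freedom, where $n_j$, $L_j$ and $D_j$ act only on the orbital and $K$ is
diagonal in the two spins.

\section{Two-qubit entangling gate}\label{sec:gate}
We couple $\ket0$ to a Rydberg level $\ket{r_0}$ and $\ket1$ to a second level
$\ket{r_1}$, both on resonance and with the same Rabi frequency. We take the
pair shift to be $+V$ when the two Rydberg labels agree and $-V$ when they
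differ:
\begin{equation}\label{eq:ising}
H=\frac{\Omega}{2}\sum_{j}\sum_{s=0,1}
\left(\ketbra{r_s}{s}_j+\mathrm{H.c.}\right)+V\,\Sigma_A\Sigma_B ,
\end{equation}
where $\Sigma=\ketbra{r_0}-\ketbra{r_1}$. Appendix~\ref{app:dress} outlines a
way to produce this interaction.

The input $\ket{ab}$ stays in the space spanned by $\ket{ab}$,
$(\ket{r_ab}+\ket{ar_b})/\sqrt2$ and $\ket{r_ar_b}$. We call the three
amplitudes $(g,w,x)$. For $a=b$ they evolve under
\begin{equation}\label{eq:h}
h(V)=\begin{pmatrix}0&\Omega/\sqrt2&0\\ \Omega/\sqrt2&0&\Omega/\sqrt2\\
0&\Omega/\sqrt2&V\end{pmatrix},
\end{equation}
and for $a\ne b$ under $h(-V)=-S\,h(V)\,S$, with $S=\mathrm{diag}(1,-1,1)$.
Because $h$ is real, the amplitudes for odd inputs are $(g^*,-w^*,x^*)$ at all
times, also when the laser is switched on and off. If the even inputs return
with a phase $e^{-i\theta}$, the gate is therefore $\exp(-i\theta Z_AZ_B)$,
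where $Z$ is the qubit Pauli operator. It satisfies Eq.~\eqref{eq:cz} when
$\theta=3\pi/4$.

This explains why the gate can be short. Under perfect blockade, all four
inputs would complete a collective Rabi cycle in $\sqrt2\pi/\Omega=4.44/\Omega$
and acquire the phase $\pi$. The finite interaction only has to change each
phase by $\pm\pi/4$, and the four changes add in Eq.~\eqref{eq:cz}.

A single pulse nearly suffices. We make the spectrum of $h$ commensurate, an
idea used for spin-selective gates by Shi~\cite{shi2017}. At $V=3\Omega/2$ the
eigenvalues are $\Omega/2$ and $(1\pm\sqrt7)\Omega/2$, which are equally
spaced. All population returns at
\begin{equation}\label{eq:single}
T=\frac{4\pi}{\sqrt7\,\Omega}=\frac{4.750}{\Omega},\qquad
\theta=\frac{2\pi}{\sqrt7}=\frac{3\pi}{4}+0.0186 .
\end{equation}
The average gate infidelity is $\frac45\sin^2(0.0186)=2.8\times10^{-4}$.

To remove this error, we lower $V$ slightly and split the pulse into two halves
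of length $t_p$, separated by a gap $\tau$ with the laser off. Let $(g,w,x)$ be
the amplitudes after the first half. Since $e^{-iht_p}$ is a symmetric matrix,
the return amplitude of the whole sequence is
\begin{equation}\label{eq:return}
g^2+w^2+x^2e^{-iV\tau}.
\end{equation}
It equals $e^{-3\pi i/4}$ if all three terms have this phase. We use $V$ and
$t_p$ to set the phases of the first two terms, and $\tau$ to set the third.

\begin{theorem}\label{thm:gate}
There are parameters with $|V/\Omega-1.4307|\le10^{-4}$, $|\Omega
t_p-2.38456|\le10^{-4}$ and $|\Omega\tau-0.047|\le0.002$ for which this
sequence implements $\exp(-3\pi iZ_AZ_B/4)$ exactly. Its duration is
$T=2t_p+\tau<4.82/\Omega$.
\end{theorem}

The proof is in Appendix~\ref{app:gate}, where we also find
$T_R\simeq3.12/\Omega$. For $\Omega=2\pi\times6$~MHz, the value in
Ref.~\cite{liu2026}, the gate needs $V=2\pi\times8.6$~MHz and lasts 128~ns. The
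ideal time-optimal blockade gate lasts 202~ns.

\section{Limits on speed and exposure}\label{sec:limits}
Next, we ask whether better control of a spin-selective gate could reach the
same speed, and how much room remains.

\begin{theorem}\label{thm:bounds}
For an exact CZ gate generated by Eq.~\eqref{eq:H}, with any $L_j(t)$ and
$K(t)$:
\begin{enumerate}
\item[(a)] If the gate is spin-selective, $\Omega T\ge5.38$ and $\Omega
T_R\ge2$.
\item[(b)] If the gate is spin-independent, $\Omega T\ge4.55$.
\item[(c)] In all cases, $\Omega T\ge3.80$ and $\Omega T_R\ge\sqrt2$.
\end{enumerate}
\end{theorem}

By (a), the gate of Theorem~\ref{thm:gate} is faster than every spin-selective
gate, including those with local addressing, extra levels or arbitrarily strong
and rapidly switched interactions. By (b), it is within 6\% of the shortest
gate in its own class. The exposure bounds show that neither individual
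addressing nor multi-tone driving can make the decay error arbitrarily small at
fixed $\Omega$.

The proof (Appendices~\ref{app:lemma} and \ref{app:bounds}) follows the overlap
of two evolutions that have the same single-atom terms and different
interactions. Zhao \emph{et al.}\ used such an overlap to compare a perfectly
blockaded pair with a noninteracting pair under one global
drive~\cite{zhao2026}. We add two steps. Projecting out the doubly excited
states removes the interaction from the derivative of the overlap, so that only
$\Omega$ remains. Exchanging atoms between two copies of the gate then removes
the need for an uncoupled qubit state.

\section{Discussion}
The improvement concerns the duration at a given Rabi frequency. We do not
improve the decay error: the exposure is about 5\% larger than that of the
time-optimal blockade gate, and well above the value reported in
Ref.~\cite{giudici2024}. Driving two transitions also takes more light than
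driving one. Our drive has the same total intensity as a beam with equal
$\sigma^+$ and $\sigma^-$ components, such as the one in Ref.~\cite{liu2026}.
If all of that intensity can be put into one circular polarization, a
spin-selective gate gains a factor $\sqrt2$ in Rabi frequency. In those units
our gate lasts $6.81$, which is below $7.61$ but above $6.03$.

Second, all four inputs have $\ev{n_A}=\ev{n_B}=(|w|^2+2|x|^2)/2$ at every
time. A perturbation $\delta_A(t)n_A+\delta_B(t)n_B$, such as a Doppler shift,
therefore changes the four return amplitudes by a common factor at first order.
The resulting $O(\delta^2)$ error is population left in the Rydberg levels, and
the infidelity conditioned on no leakage is $O(\delta^4)$. Converting technical
errors into detectable leakage was proposed in Ref.~\cite{jandura2023}, and
Ref.~\cite{bataille2026} identified driving $\ket{00}$ as a route to detuning
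robustness.

Third, unlike a blockade gate, our gate depends on the value of the
interaction. A fractional error $\delta V/V$ changes $\theta$ by $0.90\,\delta
V/V$ at first order (Appendix~\ref{app:gate}). The construction in
Appendix~\ref{app:dress} assumes a dipolar coupling much larger than $\Omega$
and negligible van der Waals shifts, as does the value $6.03$ of
Ref.~\cite{giudici2024}. We have not calculated pair potentials for specific
\Yb\ levels, and we make no prediction of an experimental fidelity.

Lastly, the shortest duration over all gates lies between $3.80/\Omega$ and
$4.82/\Omega$. It remains open whether driving the two spin states unequally
can shorten the gate further, or bring the exposure below the spin-selective
limit $2/\Omega$.

\section{Conclusion}
In this work, we have turned the second nuclear spin transition of \Yb\ into a
resource for entanglement. With a static Ising interaction, it gives an exact
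CZ gate that is 44\% shorter than the protocol of the first universal gate set
for this qubit, and 20\% shorter than the fastest earlier protocol we know of.
No gate that leaves one spin state uncoupled can match it at the same Rabi
frequency.

\appendix

\section{Existence of the exact gate}\label{app:gate}
We set $\Omega=1$. The eigenvalues $\lambda_k$ of $h(V)$ are the roots of
\begin{equation}
\lambda^3-V\lambda^2-\lambda+V/2=0 ,
\end{equation}
with eigenvectors $(1,\sqrt2\lambda_k,2\lambda_k^2-1)$. Their inverse squared
norms are $p_k=(2-2\lambda_k^2+4\lambda_k^4)^{-1}$. After a pulse of length $t$
applied to $(1,0,0)$, the vector $v(V,t)=e^{3\pi i/8}(g,w,x)$ is
\begin{equation}\label{eq:v}
v=\sum_k p_k e^{i\chi_k}\big(1,\sqrt2\lambda_k,2\lambda_k^2-1\big),
\end{equation}
where $\chi_k=3\pi/8-\lambda_kt$. We seek a zero of
$F=(\mathrm{Im}\,v_1,\mathrm{Im}\,v_2)$.

\begin{table}[h]
\caption{\label{tab:spec}Spectral data at $(V_0,t_0)=(1.4307,\,2.38456)$.}
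\begin{ruledtabular}
\begin{tabular}{rrr}
$\lambda_k$ & $p_k$ & $\chi_k$\\ \hline
$-0.8264858$ & $0.3999633$ & $\pi+0.0073096$\\
$0.4896955$ & $0.5712928$ & $0.0103889$\\
$1.7674903$ & $0.0287439$ & $-\pi+0.1050032$
\end{tabular}
\end{ruledtabular}
\end{table}

Inserting Table~\ref{tab:spec} into Eq.~\eqref{eq:v} gives
\begin{align}
F_0&\equiv F(V_0,t_0)\simeq(-1,-3)\times10^{-6},\\
v(V_0,t_0)&\simeq(0.14272,\ 0.79164,\ -0.59375-0.01997i).\label{eq:v0}
\end{align}
In particular, $\|F_0\|_\infty<5\times10^{-6}$. Using
$d\lambda_k/dV=p_k(2\lambda_k^2-1)^2$ and
$dp_k/d\lambda_k=-4\lambda_k(4\lambda_k^2-1)p_k^2$, the Jacobian at this point
is
\begin{equation}
M=\frac{\partial F}{\partial(V,t)}\simeq
\begin{pmatrix}-0.1004&-0.5598\\-0.0588&0.3189\end{pmatrix}.
\end{equation}
Thus $\det M\simeq-0.0649$ and $\|M^{-1}\|_\infty<14$.

Consider displacements $\xi$ from $(V_0,t_0)$ with $\|\xi\|_\infty\le
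r=10^{-4}$. On this square, $t<2.39$ and $\|h\|<1.8$. Since $\partial_Vh$ is a
projector, Duhamel's formula gives $\|\partial_Vv\|\le t$ and
$\|\partial_V^2v\|\le t^2$. The Schr\"odinger equation then gives
$\|\partial_tv\|\le\|h\|$, $\|\partial_t^2v\|\le\|h\|^2$ and
$\|\partial_t\partial_Vv\|\le1+\|h\|t$. Hence $F=F_0+M\xi+R(\xi)$, with
\begin{equation}
\|R\|_\infty\le\tfrac12\left[t^2+2(1+\|h\|t)+\|h\|^2\right]r^2<10^{-7}.
\end{equation}
The continuous map $\xi\mapsto-M^{-1}[F_0+R(\xi)]$ sends the square into
itself, because $14\times5.1\times10^{-6}<r$. By Brouwer's theorem it has a
fixed point, and there $F=0$. This defines $V$ and $t_p$.

At this point $v_1$ and $v_2$ are real, and $v_3$ differs from its value at
$(V_0,t_0)$ by less than $(2.39+1.8)r<4.2\times10^{-4}$. From
Eq.~\eqref{eq:v0}, $\arg(v_3^2)=0.0672\pm0.0015$. We choose
$\tau=\arg(v_3^2)/V$, which lies between $0.045$ and $0.049$. The return
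amplitude \eqref{eq:return} becomes
\begin{equation}
e^{-3\pi i/4}\left(v_1^2+v_2^2+|v_3|^2\right)=e^{-3\pi i/4}.
\end{equation}
The odd inputs acquire the conjugate phase, and
$T\le2\times2.38466+0.049<4.82$. This proves Theorem~\ref{thm:gate}.

The second pulse retraces the populations of the first in reverse, and the
populations are constant during the gap. With $\alpha_k=p_k\lambda_k$,
$\beta_k=p_k(2\lambda_k^2-1)$ and
$s_{kl}=\sin[(\lambda_k-\lambda_l)t_p]/(\lambda_k-\lambda_l)$, where
$s_{kk}=t_p$, we have
\begin{align}
\int_0^T|w|^2dt&=4\sum_{k,l}\alpha_k\alpha_ls_{kl}+\tau v_2^2\simeq1.85,\\
\int_0^T|x|^2dt&=2\sum_{k,l}\beta_k\beta_ls_{kl}+\tau|v_3|^2\simeq0.632 .
\end{align}
Therefore $T_R=\int(|w|^2+2|x|^2)\,dt\simeq3.12$. First-order perturbation
theory gives $\delta\theta=\delta V\int|x|^2dt\simeq0.90\,\delta V/V$.

\section{An overlap inequality}\label{app:lemma}
\begin{lemma}\label{lem}
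Let $\psi$ and $\tilde\psi$ be normalized solutions for two Hamiltonians of the
form \eqref{eq:H}, with the same $L_j$ and $D_j$ and arbitrary interactions $K$
and $\tilde K$. Suppose that neither has any Rydberg population at $t=0$ or
$t=T$. Let $N$ and $\tilde N$ be their values of $\ev{n_A+n_B}$, and let $d$ be
the modulus of the change of $\langle\tilde\psi|\psi\rangle$ between these two
times. Then
\begin{equation}\label{eq:lemA}
\Omega\int_0^T(N+\tilde N)\,dt\ge4d .
\end{equation}
If $d\ge1.02$, then also
\begin{equation}\label{eq:lemB}
\Omega T\ge\sqrt2\,d+2.557 .
\end{equation}
\end{lemma}

\emph{Proof.} We set $\Omega=1$. Let $\Pi=1-n_An_B$ and
$z(t)=\langle\tilde\psi|\Pi|\psi\rangle$, so that $d=|z(T)-z(0)|$. The $L_j$
commute with $\Pi$, and $\Pi K=\tilde K\Pi=0$. Only the laser terms remain in
the derivative:
\begin{equation}
\dot z=i\langle\tilde\psi|(C-C^\dagger)|\psi\rangle,\qquad C=n_AD_B+D_An_B .
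\end{equation}
Let $u_j$ be the norm of the component of $\psi$ in which only atom $j$ is
excited, and $\rho$ the norm of the doubly excited component. Put
$m_j=\|n_j\psi\|=(u_j^2+\rho^2)^{1/2}$, and use tildes for the same quantities
of $\tilde\psi$. The operator $C$ maps singly excited states to doubly excited
ones, and $\|C\psi\|\le(u_A+u_B)/2$. Hence
\begin{equation}\label{eq:rate}
|\dot z|\le\tfrac12\left[\tilde\rho\,(u_A+u_B)
+\rho\,(\tilde u_A+\tilde u_B)\right].
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
\tilde\rho u_j+\rho\tilde u_j\le m_j\tilde m_j
\le\tfrac12(m_j^2+\tilde m_j^2).
\end{equation}
Thus $|\dot z|\le(N+\tilde N)/4$, which proves Eq.~\eqref{eq:lemA}.

For the duration, we bound how fast the Rydberg amplitudes can grow. Let $0\le
t\le\pi$ and $\sigma=\sin(t/2)$. Only $D_j+D_j^\dagger$ fails to commute with
$n_j$, so $|\dot m_j|\le\frac12(1-m_j^2)^{1/2}$ and $m_j\le\sigma$. Likewise,
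\begin{equation}
\dot\rho\le\|C\psi\|\le(\sigma^2-\rho^2)^{1/2}.
\end{equation}
Since $d\sigma^2/dt=(\sigma^2-\sigma^4)^{1/2}$, the difference $\rho-\sigma^2$
decreases wherever it is positive. It starts at zero, so $\rho\le\sigma^2$. We
can therefore write $\rho=\sigma\sin\mu$ with $0\le\mu\le t/2$, and then
$u_j\le\sigma\cos\mu$. The same holds for $\tilde\psi$, and
Eq.~\eqref{eq:rate} gives
\begin{equation}
|\dot z|\le\sigma^2\sin(\mu+\tilde\mu).
\end{equation}
At any time, normalization also gives $u_A+u_B\le\sqrt2\,(1-\rho^2)^{1/2}$, so
Eq.~\eqref{eq:rate} implies $|\dot z|\le1/\sqrt2$. Together, $|\dot z|\le
f(t)$, where
\begin{equation}
f(t)=\begin{cases}\sin^2(t/2)\sin t,&0\le t\le\pi/2,\\
\sin^2(t/2),&\pi/2\le t\le t_*,\\ 1/\sqrt2,&t\ge t_*,\end{cases}
\end{equation}
and $t_*=\arccos(1-\sqrt2)\simeq1.99787$. Running the argument backward from
$T$ gives $|\dot z|\le f(T-t)$. Hence $d\le2\int_0^{T/2}f\,dt$. Now
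\begin{equation}
I=\int_0^{t_*}\!f\,dt=\frac14+\frac{t_*-\sin t_*-\pi/2+1}{2}\simeq0.50845 .
\end{equation}
If $d\ge1.02>2I$, then $T/2>t_*$ and $d\le2I+(T-2t_*)/\sqrt2$. Since
$2t_*-2\sqrt2\,I>2.557$, Eq.~\eqref{eq:lemB} follows. \hfill$\square$

No step depends on the size of $L_j$ or $K$. The proof also applies to a
perfect blockade, which removes components outside the range of $\Pi$ and can
only reduce the couplings into them.

\section{Proof of the lower bounds}\label{app:bounds}
We write $\psi_{ab}(t)$ for the state that evolves from $\ket{ab}$, and prove
the three parts of Theorem~\ref{thm:bounds} in turn.

\emph{(a)} For a spin-selective gate, an atom in $\ket0$ stays there. We may
take its phase to be constant, since this does not affect Eq.~\eqref{eq:cz}.
Then $\phi_{00}=0$, and $K$ never acts on the inputs $\ket{10}$ and $\ket{01}$.
These evolve into $\varphi_A(t)\otimes\ket0$ and $\ket0\otimes\varphi_B(t)$.
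Take $\psi=\psi_{11}$ and $\tilde\psi=\varphi_A\otimes\varphi_B$, which is a
solution with $\tilde K=0$. By Eq.~\eqref{eq:cz}, their overlap goes from $1$
to $-1$, so $d=2$. Also, $N+\tilde N=N_{11}+N_{10}+N_{01}$ and $N_{00}=0$.
Lemma~\ref{lem} gives $\Omega T_R\ge2$ and $\Omega T\ge2\sqrt2+2.557>5.38$.

\emph{(b)} For a spin-independent gate, the orbital states of the four inputs
start from the same state. They evolve with the same $L_j$ and $D_j$, but with
different interactions. The phases $\phi_{00}-\phi_{01}$ and
$\phi_{11}-\phi_{10}$ add to $\pi$, so one of them is at least $\pi/2$ away
from every multiple of $2\pi$. The corresponding pair of orbital states has
$d\ge\sqrt2$, and Lemma~\ref{lem} gives $\Omega T\ge4.557$.

\emph{(c)} Introduce copies $A'$ and $B'$ of the two atoms, with the same
single-atom terms as $A$ and $B$. On the four atoms, define
\begin{equation}
\Psi=\psi_{00}^{AB}\otimes\psi_{11}^{A'B'},\qquad
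\tilde\Psi=\psi_{01}^{AB'}\otimes\psi_{10}^{A'B}.
\end{equation}
Both start with $A,B$ in $\ket0$ and $A',B'$ in $\ket1$. By Eq.~\eqref{eq:cz}
they end with opposite signs, so $d=2$.

Regard $AA'$ as one composite atom, with Rydberg projector $\bar
n_A=1-(1-n_A)(1-n_{A'})$, and treat $BB'$ in the same way. The part of the
Hamiltonian of $AA'$ that does not commute with $\bar n_A$ consists of
\begin{equation}
\bar D_A=(D_A+D_{A'})(1-\bar n_A)
\end{equation}
and its adjoint. The two terms of $\bar D_A$ have orthogonal ranges, so $\|\bar
D_A\|\le\sqrt2\,\Omega/2$, and likewise for $BB'$. The states $\Psi$ and
$\tilde\Psi$ evolve with the same single-atom terms. Their interactions,
$K_{AB}+K_{A'B'}$ and $K_{AB'}+K_{A'B}$, are both supported on $\bar n_A\bar
n_B=1$. Lemma~\ref{lem} therefore applies with $\Omega$ replaced by
$\sqrt2\,\Omega$. Since $\bar n_j\le n_j+n_{j'}$, we have $N+\tilde
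N\le\sum_{a,b}N_{ab}$. This gives $4\sqrt2\,\Omega T_R\ge8$ and $\sqrt2\,\Omega
T\ge5.385$, which proves (c).

\section{An Ising interaction from microwave dressing}\label{app:dress}
Theorem~\ref{thm:gate} takes Eq.~\eqref{eq:ising} as its starting point. Here
we outline, to leading order, how this Hamiltonian can arise. Microwave
dressing has been proposed before as a way to set the signs and sizes of
Rydberg pair shifts~\cite{young2021}.

Let $\ket{S,s}$, with $s=0,1$, be the $m_F=\mp3/2$ sublevels of an $F=3/2$
Rydberg $S$ level. They are reached from the two nuclear spin states by
$\sigma^\mp$ tones of equal strength. A $\pi$-polarized microwave field with
Rabi frequency $\Omega_\mu$ couples each of them to the sublevel $\ket{P,s}$
with the same $m_F$ of a nearby $P$ level. If the field is resonant at zero
magnetic field, a difference in $g$ factors gives the two transitions opposite
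Zeeman detunings $\pm\Delta_\mu$. The dressed states are
\begin{equation}
\ket{r_s}=\cos\eta\ket{S,s}+(-1)^s\sin\eta\ket{P,s},
\end{equation}
with $\tan2\eta=\Omega_\mu/\Delta_\mu$. Each optical tone is tuned to its own
dressed state.

The resonant part of the dipolar interaction that conserves each $m_F$ is
$J(\sigma_A^+\sigma_B^-+\mathrm{H.c.})$, where
$\sigma^+=\sum_s\ketbra{P,s}{S,s}$. On the dressed states, $\sigma^\pm$ acts as
$\frac12\sin(2\eta)\,\Sigma$. This gives $V\Sigma_A\Sigma_B$ with
\begin{equation}
V=\tfrac12J\sin^22\eta .
\end{equation}
An exchange $\ket{r_0r_1}\leftrightarrow\ket{r_1r_0}$ would change each $m_F$
by three units, so it has no dipole-dipole matrix element. Couplings to the
other dressed states and sublevels are off resonant. Away from accidental
degeneracies, they give relative corrections of order $J/\Delta$, where
$\Delta$ is the smallest Zeeman or microwave detuning. For $\Delta\gg
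J\gg\Omega$, the required $V\simeq1.43\,\Omega$ is reached at small $\eta$, and
the optical Rabi frequency is reduced only by the factor $\cos\eta\simeq1$. The
van der Waals shifts of the undressed levels must be small compared with
$\Omega$.

\begin{thebibliography}{99}
\bibitem{ma2022} S. Ma, A. P. Burgers, G. Liu, J. Wilson, B. Zhang, and J. D.
Thompson, Phys. Rev. X \textbf{12}, 021028 (2022), arXiv:2112.06799.
\bibitem{jaksch2000} D. Jaksch, J. I. Cirac, P. Zoller, S. L. Rolston, R.
C\^ot\'e, and M. D. Lukin, Phys. Rev. Lett. \textbf{85}, 2208 (2000).
\bibitem{levine2019} H. Levine \emph{et al.}, Phys. Rev. Lett. \textbf{123},
170503 (2019).
\bibitem{peper2025} M. Peper \emph{et al.}, Spectroscopy and modeling of \Yb\
Rydberg states for high-fidelity two-qubit gates, arXiv:2406.01482.
\bibitem{muniz2025} J. A. Muniz \emph{et al.}, PRX Quantum \textbf{6}, 020334
(2025).
\bibitem{liu2026} G. Liu, G. Bornet, D. Kurdak, M. Xiao, C. Li, B. Zhang, and
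J. D. Thompson, High-fidelity neutral atom gates leveraging low-rank Hessian
optimization, arXiv:2606.05060.
\bibitem{jandura2022} S. Jandura and G. Pupillo, Quantum \textbf{6}, 712
(2022).
\bibitem{zhao2026} Y. Zhao \emph{et al.}, Certifying the Rydberg-exposure limit
of a globally driven controlled-$Z$ gate, arXiv:2611.07388.
\bibitem{giudici2024} G. Giudici, S. Veroni, G. Giudice, H. Pichler, and J.
Zeiher, Fast entangling gates for Rydberg atoms via resonant dipole-dipole
interaction, arXiv:2411.05073.
\bibitem{shi2023} X.-F. Shi and Y. Lu, Fast nuclear-spin entangling gates
compatible with large-scale atomic arrays, arXiv:2312.06327.
\bibitem{ildefonso2025} P. Ildefonso, A. Byun, A. Konovalov, J. Kazemi, M.
Schuler, and W. Lechner, Expanding the neutral atom gate set: Native iSWAP and
exchange gates from dipolar Rydberg interactions, arXiv:2512.05037.
\bibitem{doultsinos2025} G. Doultsinos, A. Delakouras, and D. Petrosyan,
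Fundamental error bound for entanglement generation between interacting Rydberg
atoms, arXiv:2512.13379.
\bibitem{norrell2026} S. A. Norrell, Y. Shen, M. Saffman, and M. Otten,
Entangling gate performance and fidelity limits with neutral atom F\"orster
resonances, arXiv:2605.19245.
\bibitem{shi2017} X.-F. Shi, Rydberg quantum gates free from blockade error,
arXiv:1611.00750.
\bibitem{jandura2023} S. Jandura, J. D. Thompson, and G. Pupillo, PRX Quantum
\textbf{4}, 020336 (2023).
\bibitem{bataille2026} E. Bataille, G. Nomura, and M. Endres, Detuning- and
Stark-robust Rydberg gates, arXiv:2608.27426.
\bibitem{young2021} J. T. Young, P. Bienias, R. Belyansky, A. M. Kaufman, and
A. V. Gorshkov, Phys. Rev. Lett. \textbf{127}, 120501 (2021).
\end{thebibliography}
\end{document}
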